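\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=.8in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Uniform classification of block sequences]{Uniform classification of block sequences in Schreier spaces and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

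\begin{abstract}
Causey and Pelczar-Barwacz showed that every normalized block sequence in a Schreier space $X_\xi$, or in its dual, has a complemented subsequence equivalent to a subsequence of a Schreier basis, or of its dual basis. We classify these sequences, after passing to subsequences, up to universal constants. In $X_\xi$ the invariant is a finite list of real numbers and the optimal constant is $2$. In $X_\xi^*$ it is one ordinal and one real number. In both spaces the best equivalence and projection constants lie between $1/\theta$ and $1+1/\theta$, where $\theta$ is an explicit weight of the sequence. Both bounds for the equivalence constant are sharp. The proofs apply to a wider class of combinatorial spaces, and we show that the theorem of Causey and Pelczar-Barwacz holds for all regular families of rank $\alpha$ exactly when $\alpha<\omega^2$.
\end{abstract}

\maketitle

\section{Introduction}

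A family $\cF$ of finite subsets of $\nn$ is \emph{regular} if it is hereditary, spreading and compact, and contains all singletons. The combinatorial space $X_\cF$ is the completion of $c_{00}$ under $\|x\|_\cF=\sup_{F\in\cF}\sum_{n\in F}|x(n)|$. The basic examples are the Schreier spaces $X_\xi=X_{\cS_\xi}$, $\xi<\omega_1$, of \cite{S,AA}. For $J\in[\nn]$, that is, for an infinite set $J=\{J(1)<J(2)<\dots\}$, we put
\[\|a\|_{\varrho,J}=\Bigl\|\sum_i a_ie_{J(i)}\Bigr\|_{\cS_\varrho},\qquad a\in c_{00},\]
and we denote the dual norm by $\|a\|^*_{\varrho,J}$.

Block sequences in Schreier spaces of finite order were described by Gasparis and Leung \cite[Prop.~4.3]{GL}. Causey and Pelczar-Barwacz \cite{CP} treated all orders and the dual spaces. In their terminology, normalized block sequences $(x_i)$ in a space and $(f_i)$ in its dual form a \emph{$\varrho$-Schreier pair} if the following hold.
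\begin{enumerate}[(i)]
\item $f_i(x_j)=0$ for $i\ne j$, and the numbers $f_i(x_i)=|f_i|(|x_i|)$ are bounded away from $0$.
\item The operator $z\mapsto\sum f_i(z)x_i$ is bounded.
\item For some $J\in[\nn]$, the norms $\|\sum a_ix_i\|$ and $\|\sum a_if_i\|$ are equivalent to $\|a\|_{\varrho,J}$ and $\|a\|^*_{\varrho,J}$, respectively.
\end{enumerate}
Write $\xi\geq1$ in Cantor normal form, $\xi=\omega^{\delta_1}+\dots+\omega^{\delta_k}$ with $\delta_1\geq\dots\geq\delta_k$. For $0\leq s\leq k$ let $\varrho_s$ be the sum of the last $s$ terms and $\iota_s$ the sum of the remaining ones. Thus $\iota_s+\varrho_s=\xi$ and $0=\varrho_0<\dots<\varrho_k=\xi$. By \cite[Theorem 1.1]{CP}, every normalized block sequence in $X_\xi$ or $X_\xi^*$ has a subsequence which belongs to a $\varrho_s$-Schreier pair for some $s$.

One would like this theorem to hold with uniform constants and for every regular family. Uniform upper estimates are known, see \cite[Section 5]{BCF} and \cite[Section 6]{CP}, but the two-sided estimates in \cite{CP} depend on auxiliary choices. We show that both extensions are false, and we prove sharp statements in their place.

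We work with \emph{tame} families of rank $\omega^\xi$ (Definition \ref{tame}). They include $\cS_\xi$ and, for $\xi=1$, all regular families of rank $\omega$. Every normalized block sequence has a \emph{stable} subsequence, along which certain countably many limits exist (Definition \ref{stable}). A stable sequence $(x_i)\subset X_\cF$ has a \emph{profile} $1=c_0\geq c_1\geq\dots\geq c_k\geq0$. A stable sequence $(f_i)\subset X_\cF^*$ determines numbers $0\leq d_0\leq\dots\leq d_k=1$. For $\cF=\cS_\xi$ these are
\begin{align*}
c_s&=\sup_{p\in\nn,\ \beta<\iota_{s-1}}\ \limsup_i\|x_i\|_{\cA_p[\cS_\beta]}&&(s\geq1),\\
d_s&=\inf_{p\in\nn,\ \beta<\iota_s}\ \limsup_i\ \sup\bigl\{|f_i(z)|:\|z\|\leq1,\ \|z\|_{\cA_p[\cS_\beta]}\leq1/p\bigr\}&&(s<k),
\end{align*}
where $\cA_p[\cS_\beta]$ consists of the unions of at most $p$ successive members of $\cS_\beta$. Let $t$ be the last index with $c_t>0$, respectively the first index with $d_t>0$. We call $\varrho=\varrho_t$ the \emph{order} of the sequence, and $\theta=c_t$, respectively $\theta=d_t$, its \emph{weight}.

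For $P\in[\nn]$, a \emph{$P$-flag} is a chain $G_0\subset\dots\subset G_k$ of nonempty finite sets with a common minimum such that $P(G_s)\in\cS_{\varrho_s}$ for all $s$. In particular $G_0$ is a singleton. With $G_{-1}=\varnothing$, put
\[N_{c,P}(a)=\sup\Bigl\{\sum_{s=0}^kc_s\sum_{i\in G_s\setminus G_{s-1}}|a_i|:(G_s)\text{ is a $P$-flag}\Bigr\}.\]

\begin{theorem}\label{main1}
Let $1\leq\xi<\omega_1$, let $\cF$ be $\cS_\xi$ or any other tame family of rank $\omega^\xi$, and let $0<\ee<1$.
\begin{enumerate}
\item Every stable sequence in $X_\cF$ with profile $c$ has a subsequence $(x_i)$ such that, for some $P\in[\nn]$ and all $a\in c_{00}$,
\[(1-\ee)\bigl(N_{c,P}(a)-\|a\|_\infty\bigr)\leq\Bigl\|\sum a_ix_i\Bigr\|\leq N_{c,P}(a)+\ee\|a\|_\infty.\]
\item Every stable sequence in $X_\cF^*$ of order $\varrho$ and weight $\theta$ has a subsequence $(f_i)$ such that, for some $P\in[\nn]$ and all $a\in c_{00}$,
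\[(1-\ee)\theta\|a\|^*_{\varrho,P}\leq\Bigl\|\sum a_if_i\Bigr\|\leq(1-\theta)\|a\|_\infty+(2+\ee)\theta\|a\|^*_{\varrho,P}.\]
\end{enumerate}
\end{theorem}

Both middle terms are at least $\|a\|_\infty$. Hence they are equivalent to $N_{c,P}(a)$ and to $\max\{\|a\|_\infty,\theta\|a\|^*_{\varrho,P}\}$, with constants arbitrarily close to $2$ and $3$, whatever the ordinal and the sequence. Here an equivalence constant is the product of the two domination constants. Every entry of the profile is needed (Corollary \ref{invariant}), and every profile occurs in $X_\xi$ (Proposition \ref{realize}).

For a stable sequence, let $\eq$ be the infimum of the constants with which one of its subsequences is equivalent to a subsequence of a Schreier basis (of a dual Schreier basis, for a sequence in $X_\cF^*$). Let $\pr$ be the infimum of the norms of projections onto closed spans of its subsequences.

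\begin{theorem}\label{main2}
Let $\cF$ be as in Theorem \ref{main1}. Every stable sequence in $X_\cF$ or $X_\cF^*$ of order $\varrho$ and weight $\theta$ has a subsequence which belongs to a $\varrho$-Schreier pair, and
\[\frac1\theta\leq\eq\leq1+\frac1\theta,\qquad\frac1\theta\leq\pr\leq1+\frac1\theta.\]
For each $0<\theta\leq1$, the minimum of $\eq$ over the stable sequences in $X_1$ of order $1$ and weight $\theta$ is $1/\theta$, and the supremum is $1+1/\theta$.
\end{theorem}

This contains \cite[Theorem 1.1]{CP}, which is not used in the proof. Since the weight can be arbitrarily small, the constants in that theorem are not uniform for any $\xi\geq1$. The case $\theta=1$ shows that the constant $2$ above is optimal.

\begin{theorem}\label{main3}
Let $1\leq\alpha<\omega_1$.
\begin{enumerate}
\item If $\alpha<\omega^2$ and $\cF$ is a regular family of rank $\alpha$, then every normalized block sequence in $X_\cF$ or $X_\cF^*$ has a subsequence which belongs to a $0$- or $1$-Schreier pair.
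\item If $\alpha\geq\omega^2$, there are a regular family $\cF$ of rank $\alpha$ and normalized block sequences $(x_i)\subset X_\cF$, $(f_i)\subset X_\cF^*$ with the following properties. No subsequence of $(x_i)$ is complemented or equivalent to a subsequence of a Schreier basis. No subsequence of $(f_i)$ is equivalent to a subsequence of a dual Schreier basis.
\end{enumerate}
\end{theorem}

We do not characterize the individual families of rank at least $\omega^2$ for which Schreier pairs always exist. Nor do we claim that the upper bound for $\pr$, or the upper bounds in the dual space, are optimal.

Section 2 introduces tame families. Section 3 contains the main tool, a selection lemma which follows the rank of a set as it passes through successive blocks. Theorem \ref{main1} is proved in Section 4, Theorem \ref{main2} in Sections 4 and 5, and Theorem \ref{main3} in Section 6.

\section{Schreier families and tame families}

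We first list the facts on Schreier families that we need. We then define tameness and verify it in the two cases mentioned above.

Scalars are real or complex. We write $E<F$ if $\max E<\min F$, and $Ex$ for the restriction of $x$ to $E$. For $x\geq0$ we put $x(E)=\sum_{n\in E}x(n)$. The seminorm $\|\cdot\|_\cH$ is defined for any family $\cH$ by the same formula as $\|\cdot\|_\cF$. A statement about the members of a family holds \emph{eventually} if it holds for all members with sufficiently large minimum.

We use the conventions of \cite{CP}. The family $\cS_0$ consists of the sets with at most one element. A set with minimum $m$ belongs to $\cS_{\beta+1}$ if it belongs to $\cA_m[\cS_\beta]$. For a limit ordinal $\lambda$, it belongs to $\cS_\lambda$ if it belongs to $\cS_{\lambda_m+1}$. Here $\lambda_m\uparrow\lambda$ is fixed so that $\cS_{\lambda_m+1}\subset\cS_{\lambda_{m+1}}$. These families are regular.

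\begin{proposition}\label{facts}
Let $\beta\leq\zeta<\omega_1$.
\begin{enumerate}[(i)]
\item $\cS_\beta$ is eventually contained in $\cS_\zeta$.
\item Any union of $p$ members of $\cS_\beta$ belongs to $\cA_p[\cS_\beta]$.
\item If $\zeta\geq1$ and $M\in[\nn]$, there is a block sequence $(b_l)$ of probability vectors, with supports in $\cS_\zeta$ and contained in $M$, which in $X_\zeta$ is isometrically equivalent to the basis of $c_0$ and satisfies $\|b_l\|_{\cS_\gamma}\to0$ for all $\gamma<\zeta$.
\end{enumerate}
\end{proposition}

These are Proposition 2.2(iv), Lemma 8.2, and Corollaries 4.4 and 4.6 of \cite{CP}. Part (ii) comes from the identification of Schreier families with their modified versions, see also \cite{CS}. The vectors in (iii) are the repeated averages of \cite{AMT}.

\begin{lemma}\label{test}
Let $\beta<\zeta$, $P\in[\nn]$ and $\eta>0$. There is a probability vector $a$ with $\supp a\in\cS_\zeta$ and $\|a\|_{\beta,P}<\eta$. In particular, no subsequence of the basis of $X_\beta$ dominates a subsequence of the basis of $X_\zeta$.
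\end{lemma}

\begin{proof}
Choose $M$ with $M(j+1)\geq P(M(j))$ for all $j$. If $G\subset M$, then $G\setminus\{\min G\}$ is a spread of $P(G\setminus\{\max G\})$. Hence $\|a\|_{\beta,P}\leq2\|a\|_{\cS_\beta}$ for $a$ supported in $M$, and Proposition \ref{facts}(iii) applies. For the last claim note that $\|a\|_{\zeta,J}=1$ for every $J$.
\end{proof}

For a regular family $\cF$ and $G\in\cF$ put
\[r(G)=\sup\{r(G\cup\{m\})+1:m>G,\ G\cup\{m\}\in\cF\}.\]
The \emph{rank} of $\cF$ is $r(\varnothing)$. Induction on $r(G)$ gives the following standard properties.
\begin{enumerate}
\item[(R1)] If $G'$ is a subset of a spread of $G$, then $r(G')\geq r(G)$.
\item[(R2)] If $\alpha<r(G)$, then $r(G\cup\{m\})\geq\alpha$ for all large $m$, and $r(G\cup E)=\alpha$ for some $E>G$.
\end{enumerate}
Whenever we assert a bound on the rank of a set, this includes the assertion that the set belongs to the family.

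Let $\cF$ have rank $\omega^\xi$, $\xi\geq1$. For $0\leq s\leq k$ define the ordinal $q_s(G)$ by
\[r(G)=\omega^{\iota_s}q_s(G)+\gamma,\qquad\gamma<\omega^{\iota_s}.\]
For $1\leq s\leq k+1$ and $m\in\nn$, consider the sets $E$ such that
\[G<E,\quad G\cup E\in\cF\quad\text{and}\quad q_{s-1}(G\cup E)=q_{s-1}(G)\qquad\text{for some }G\subset[1,m].\]
Let $\cH_{s,m}$ consist of the unions of at most $m$ such sets. These families are hereditary by (R1). They increase with $m$ and decrease with $s$, and $\cH_{k+1,m}=\{\varnothing\}$. The union of a member of $\cH_{s,m}$ and a member of $\cH_{s,m'}$ lies in $\cH_{s,m+m'}$.

Tameness says that appending a distant member of $\cH_{s,m}$ to any set uses up only a bounded amount of rank.

\begin{definition}\label{tame}
An ordinal $\gamma$ is a \emph{cost} of a family $\cH$ if, for every $G\in\cF$ and every $\alpha$ with $r(G)\geq\alpha+\gamma$, we have $r(G\cup E)\geq\alpha$ eventually for $E\in\cH$. A regular family $\cF$ of rank $\omega^\xi$ is \emph{tame} if $\cH_{s,m}$ has a cost smaller than $\omega^{\iota_{s-1}}$ for all $1\leq s\leq k$ and $m\in\nn$.
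\end{definition}

Taking $G=\varnothing$ shows that each $\cH_{s,m}$ is then eventually contained in $\cF$.

\begin{proposition}\label{schreiertame}
Every regular family of rank $\omega$ is tame. For $\xi\geq1$, the family $\cS_\xi$ is tame of rank $\omega^\xi$. In this case, for $1\leq s\leq k$, each $\cH_{s,m}$ is eventually contained in some $\cA_p[\cS_\beta]$ with $\beta<\iota_{s-1}$, and conversely.
\end{proposition}

\begin{proof}
In rank $\omega$ the members of $\cH_{1,m}$ have at most $\gamma$ elements, for some $\gamma<\omega$. If $r(G)\geq\alpha+\gamma$, we can append $\gamma$ points to $G$ and keep the rank at least $\alpha$. By (R1), $\gamma$ is a cost.

For $\cS_\xi$ we compute ranks by the ordinal descent of Ketonen and Solovay \cite{KS}. Given $\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_l}$ in Cantor normal form, let $\cT_\alpha$ consist of the unions of possibly empty successive sets $E_l<\dots<E_1$ with $E_j\in\cS_{\beta_j}$. Put $\cT_0=\{\varnothing\}$. For $\alpha>0$ define $\alpha[m]$ by replacing the last term of $\alpha$ according to the rules
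\[1[m]=0,\qquad\omega^{\beta+1}[m]=\omega^\beta(m-1)+\omega^\beta[m],\qquad\omega^\lambda[m]=\omega^{\lambda_m+1}[m].\]
For $m<E$ we have $\{m\}\cup E\in\cT_\alpha$ if and only if $E\in\cT_{\alpha[m]}$. Indeed, $m$ can always be placed in $E_l$, so it suffices to consider $\alpha=\omega^\beta$. That case follows from the definition of $\cS_\beta$ by induction on $\beta$.

Moreover, $\sup_{m>n}(\alpha[m]+1)=\alpha$ for every $n$. Hence the rank of $\{m_1<\dots<m_j\}$ in $\cS_\xi$ is $\omega^\xi[m_1]\cdots[m_j]$. Consequently, if $r(G)=\alpha+\gamma$ and every exponent in $\alpha$ is at least every exponent in $\gamma$, then for $E>G$
\begin{equation}\label{slice}
r(G\cup E)\geq\alpha\iff E\in\cT_\gamma.
\end{equation}

Thus each member of $\cH_{s,m}$ is a union of $m$ sets taken from finitely many fixed families $\cT_\gamma$ with $\gamma<\omega^{\iota_{s-1}}$. By Proposition \ref{facts}(i),(ii), it eventually lies in a fixed $\cA_p[\cS_\beta]$ with $\beta<\iota_{s-1}$. For the converse, apply \eqref{slice} to a set $G$ of rank $\omega^\beta p$.

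Finally, $\omega^\beta(p+1)$ is a cost of $\cA_p[\cS_\beta]$. Indeed, if $r(G)\geq\alpha+\omega^\beta(p+1)$, extend $G$ to a set $G'$ of rank $(\alpha+\omega^\beta)+\omega^\beta p$. For $G'<E\in\cA_p[\cS_\beta]$, (R1) and \eqref{slice} give $r(G\cup E)\geq r(G'\cup E)\geq\alpha$.
\end{proof}

\section{Block sequences - definitions and basic facts}

In this section and the next two, $\cF$ is tame of rank $\omega^\xi$ and $X=X_\cF$. The basis of $X$ is $1$-unconditional and, since $\cF$ is compact, shrinking. We define the invariants of a block sequence and prove the selection lemma.

Write $\|z\|_{s,m}$ for $\|z\|_{\cH_{s,m}}$. For $0\leq s\leq k$ let $\phi_{s,m}$ be the norm on $X^*$ dual to $\max\{\|z\|,m\|z\|_{s+1,m}\}$. It decreases with $m$ and increases with $s$, and $\phi_{k,m}$ is the usual norm.

\begin{definition}\label{stable}
A normalized block sequence $(x_i)\subset X$, respectively $(f_i)\subset X^*$, is \emph{stable} if all the inner limits exist in
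\[c_s=\lim_m\lim_i\|x_i\|_{s,m}\quad(1\leq s\leq k),\qquad\text{respectively}\qquad d_s=\lim_m\lim_i\phi_{s,m}(f_i)\quad(0\leq s\leq k).\]
We put $c_0=1$ and define the order and the weight as in the introduction.
\end{definition}

These numbers do not change on passing to subsequences. For $\cS_\xi$ they agree with the formulas in the introduction, by Proposition \ref{schreiertame}.

The next lemma isolates the greedy argument of \cite[Prop.~5.1]{CP}.

\begin{lemma}\label{greedy}
Let $\cH$ be hereditary, $0\leq y\in c_{00}$ and $\nu\in\nn$. There is a union $U\subset\supp y$ of $\nu$ members of $\cH$ such that $\|y-Uy\|_\cH\leq y(U)/\nu$.
\end{lemma}

\begin{proof}
Remove, $\nu$ times, a member of $\cH$ carrying the largest remaining mass. Each removed mass is at least $\|y-Uy\|_\cH$.
\end{proof}

Part (a) of the following lemma associates a flag with each member of $\cF$. Part (b) is a converse in which only the first block is lost. The construction of $\pi$ in the proof adapts the usual comparison of regular families by rank, cf.\ \cite[Section 3]{C}.

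\begin{lemma}\label{select}
Let $\mu:\nn\to\nn$ be nondecreasing and $\nu\in\nn$. Every sequence of successive nonempty finite sets has a subsequence $(I_i)$ such that the following hold for some $P\in[\nn]$. Below, $1\leq s\leq k$ and $E_i$ denotes a subset of $I_i$.
\begin{enumerate}[(a)]
\item For every nonempty $F\in\cF$ contained in $\bigcup I_i$ there is a $P$-flag with $G_k=\{i:F\cap I_i\neq\varnothing\}$ such that $F\cap I_i\in\cH_{s,\max I_{i-1}}$ whenever $i\in G_s\setminus G_{s-1}$.
\item If $(G_s)$ is a $P$-flag with minimum $n$, and $E_i\in\cH_{s,\mu(n)}$ whenever $i\in G_s\setminus G_{s-1}$, then $\bigcup_{i\in G_k\setminus\{n\}}E_i\in\cF$.
\item If $E_i\in\cH_{s,\mu(j)}$ for all $i\geq j$, then these $E_i$ belong to $\cF$. So does $\bigcup_{i\in G\setminus\{\min G\}}E_i$ whenever $\min G\geq j$ and $P(G)\in\cS_{\varrho_s}$.
\item If $E_i\in\cH_{s,\mu(1)}$ for all $i$, and $P(G)$ is a union of $\nu$ members of $\cS_{\varrho_{s-1}}$, then $\bigcup_{i\in G}E_i\in\cF$.
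\end{enumerate}
The choices are made in the order $I_1,P(1),I_2,P(2),\dots$. At each step any sufficiently late set, or sufficiently large integer, may be taken.
\end{lemma}

\begin{proof}
Let $r_s$ be the rank function of $\cS_{\varrho_s}$. For $F\in\cF$ and $0\leq s\leq k$ put
\[D_s(F)=\{m\in F:q_s(F\cap[1,m])<q_s(F\cap[1,m))\}.\]
These sets increase with $s$, and $D_k(F)=F$. If $F\neq\varnothing$ they all contain $\min F$, because $r(\varnothing)=\omega^{\iota_s}\omega^{\varrho_s}$. There is a strictly increasing $\pi:\nn\to\nn$ such that
\[r_s\bigl(\pi(D_s(F))\bigr)\geq q_s(F)\qquad\text{for all $F$ and $s$}.\]
Indeed, for $F=\varnothing$ both sides equal $\omega^{\varrho_s}$. Suppose the inequality holds for $F'$, and let $F=F'\cup\{m\}$ with $F'<m$. If $m\notin D_s(F)$, neither side changes. Otherwise $q_s(F)<q_s(F')$, and by (R2) the inequality holds for $F$ once $\pi(m)$ is large. Only finitely many sets have maximum $m$, so $\pi$ can be defined recursively.

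We require $P(i)\geq\pi(\max I_i)$. Given $F$ as in (a), let $G_s=\{i:I_i\cap D_s(F)\neq\varnothing\}$. Then $P(G_s)$ is a spread of a subset of $\pi(D_s(F))$, so $(G_s)$ is a flag. If $i\notin G_{s-1}$, then appending $F\cap I_i$ to the preceding part of $F$ does not change $q_{s-1}$. This proves (a).

For the other parts we add an index $0$, with $I_0=\varnothing$ and $\mu(0)=\mu(1)$, and we allow flags with minimum $0$. Choose $P(0)>\nu$ so large that the inclusions $\cS_{\varrho_{s-1}+1}\subset\cS_{\varrho_s}$ hold for sets with minimum at least $P(0)$. Fix a cost $\gamma_{s,n}<\omega^{\iota_{s-1}}$ of $\cH_{s,\mu(n)}$.

Consider a flag with minimum $n$, and let $i\geq n$ and $s\geq1$. Let $G_s^i$ be the set $G_s\cap[n,i]$ without its largest element. Put
\[\tau_s(i)=\begin{cases}r_s(P(G_s^i))&\text{if }G_s^i\neq\varnothing,\\ r_s(\{P(n)\})+1&\text{otherwise,}\end{cases}\qquad\Phi(i)=\bigoplus_{s=1}^k\gamma_{s,n}\cdot\tau_s(i),\]
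where $\oplus$ is the natural sum of ordinals. We have $\tau_s(i)<\omega^{\varrho_s}$. Also $\beta+\varrho_s\leq\xi$ for every $\beta<\iota_{s-1}$, since $\iota_{s-1}=\iota_s+\omega^\delta$ with $\omega^\delta$ the leading term of $\varrho_s$. Hence every summand, and therefore $\Phi(i)$, is smaller than $\omega^\xi$.

The function $\tau_s$ is nonincreasing, and it drops at each $i\in G_s\setminus\{n\}$. Since $(\alpha\oplus\beta)+\gamma\leq\alpha\oplus(\beta+\gamma)$, the function $\Phi$ is nonincreasing and
\begin{equation}\label{potential}
\Phi(i)+\gamma_{s,n}\leq\Phi(i-1)\qquad\text{for }i\in G_s\setminus\{n\}.
\end{equation}

For $i>n$ the ordinal $\Phi(i)$ lies in a finite set $\Lambda_i$ determined by $P(0),\dots,P(i-1)$. By the definition of a cost, we can therefore choose $I_i$ so late that
\[r(G)\geq\alpha+\gamma_{s,n}\ \Longrightarrow\ r(G\cup E)\geq\alpha\]
for all $s$, all $n<i$, all $\alpha\in\Lambda_i$, all $G\in\cF$ contained in $\bigcup_{j<i}I_j$, and all $E\in\cH_{s,\mu(n)}$ contained in $I_i$. We also require that the members of $\cH_{1,\mu(i)}$ contained in $I_i$ belong to $\cF$.

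In the situation of (b), let $F_i$ be the union of the sets $E_j$ with $j\in G_k\cap(n,i]$. Then $r(F_n)=\omega^\xi>\Phi(n)$. By \eqref{potential} and induction, $r(F_i)\geq\Phi(i)$ for all $i\geq n$. This proves (b).

For (c), apply (b) to the flag whose terms are $\{\min G\}$ below level $s$ and $G$ from level $s$ on. In (d) we have $P(\{0\}\cup G)\in\cS_{\varrho_s}$, by Proposition \ref{facts}(ii) and the choice of $P(0)$. So the same argument applies to $\{0\}\cup G$.
\end{proof}

\begin{rem}\label{pairs}
Let $x_i\geq0$ and $f_i\geq0$ be supported by successive sets $I_i$, with $f_i(x_i)\geq\kappa>0$. Suppose that
\[\Bigl\|\sum a_ix_i\Bigr\|\leq A\|a\|_{\varrho,P}\qquad\text{and}\qquad\|(f_i(z))_i\|_{\varrho,P}\leq B\|z\|\]
for all $a,z\in c_{00}$. The second inequality is equivalent to $\|\sum a_if_i\|\leq B\|a\|^*_{\varrho,P}$. By duality each upper estimate gives a lower estimate for the other sequence. So after normalization the two sequences form a $\varrho$-Schreier pair. The operator $Qz=\sum f_i(z)x_i/f_i(x_i)$ is a projection onto $[x_i]$ of norm at most $AB/\kappa$, and $Q^*$ is a projection onto $[f_i]$.
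\end{rem}

\section{Equivalence of block sequences}

We prove Theorem \ref{main1}, together with the existence of Schreier pairs and the upper bounds in Theorem \ref{main2}. Multiplying coordinates by unimodular scalars, we may assume that the given sequence is nonnegative. Lemma \ref{select} is always applied to its supports.

\begin{proposition}\label{primal}
Theorem \ref{main1}(1) holds. A stable sequence in $X$ of order $\varrho$ and weight $\theta$ has a subsequence in a $\varrho$-Schreier pair, and it satisfies $\eq,\pr\leq1+1/\theta$.
\end{proposition}

\begin{proof}
Choose $m$ with $\lim_i\|x_i\|_{s,m}>(1-\ee)c_s$ for all $s\geq1$ such that $c_s>0$. Apply Lemma \ref{select} with $\mu\equiv m$ and $\nu=1$, choosing the terms so late that, for $1\leq s\leq k$,
\[\|x_i\|_{s,m}\geq(1-\ee)c_s\quad(i\geq1),\qquad\|x_i\|_{s,\max I_{i-1}}\leq c_s+\ee2^{-i}\quad(i\geq2).\]
If $F\in\cF$ and $(G_s)$ is the flag from (a), then $x_i(F)\leq c_s+\ee2^{-i}$ for $i\in G_s\setminus G_{s-1}$, including $s=0$. This gives the upper estimate.

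Choose $E_{i,s}\subset I_i$ in $\cH_{s,m}$ with $x_i(E_{i,s})\geq(1-\ee)c_s$. For any flag, the union of the sets $E_{i,s}$ over $s\geq1$ and $i\in G_s\setminus G_{s-1}$ belongs to $\cF$ by (b). The omitted term, indexed by $G_0$, is at most $\|a\|_\infty$. This gives the lower estimate.

In the same way (c) gives the first of the following inequalities, for $1\leq s\leq k$. The second follows from the upper estimate.
\begin{equation}\label{level}
(1-\ee)c_s\bigl(\|a\|_{\varrho_s,P}-\|a\|_\infty\bigr)\leq\Bigl\|\sum a_ix_i\Bigr\|\leq c_s\|a\|_{\ell_1}+2\|a\|_{\varrho_{s-1},P}.
\end{equation}
Let $\varrho=\varrho_t$. Since $N_{c,P}(a)\leq\|a\|_{\varrho,P}$ and $\|a\|_\infty\leq\|\sum a_ix_i\|$, we obtain
\[\frac1{1+\ee}\Bigl\|\sum a_ix_i\Bigr\|\leq\|a\|_{\varrho,P}\leq\Bigl(1+\frac1{(1-\ee)\theta}\Bigr)\Bigl\|\sum a_ix_i\Bigr\|.\]
Thus $\eq\leq1+1/\theta$.

If $t=0$, apply Remark \ref{pairs} to nonnegative norming functionals of the $x_i$ supported by $I_i$. If $t\geq1$, let $f_i$ be the indicator of $E_{i,t}$. For $\|z\|\leq1$ and $a_i=f_i(z)$, parts (c) and (d) give $\|a\|_{\varrho_t,P}\leq2$ and $\|a\|_{\varrho_{t-1},P}\leq1$. So Remark \ref{pairs} yields a Schreier pair. Moreover,
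\[N_{c,P}(a)\leq\theta\|a\|_{\varrho_t,P}+(1-\theta)\|a\|_{\varrho_{t-1},P}\leq1+\theta.\]
Hence the projection $Q$ has norm at most $(1+\theta+\ee)/((1-\ee)\theta)$.
\end{proof}

\begin{corollary}\label{invariant}
Let $(x_i)$ and $(y_i)$ be stable in $X$, with profiles $c$ and $c'$, and let $K\geq1$. If a subsequence of $(x_i)$ is $K$-dominated by a subsequence of $(y_i)$, then $c_s\leq Kc_s'$ for all $s$. Conversely, these inequalities imply such a domination with any constant greater than $2K$.
\end{corollary}

\begin{proof}
Let $s\geq1$. By \eqref{level}, on a further subsequence $\|\sum a_ix_i\|\geq(1-\ee)c_s(1-\|a\|_\infty)$ for all probability vectors $a$ with support in $\cS_{\varrho_s}$. This property passes to subsequences. Refine again so that \eqref{level} holds for the corresponding $y_i$, and use the vectors of Lemma \ref{test}. This gives $(1-\ee)c_s\leq Kc_s'$.

For the converse, run the selection for both sequences simultaneously, with a common $P$, and use $N_{c,P}\leq KN_{c',P}$.
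\end{proof}

\begin{proposition}\label{dual}
Theorem \ref{main1}(2) holds. A stable sequence in $X^*$ of order $\varrho$ and weight $\theta$ has a subsequence in a $\varrho$-Schreier pair, and it satisfies $\eq,\pr\leq1+1/\theta$.
\end{proposition}

\begin{proof}
Let $\varrho=\varrho_t$. Choose $m\geq1/\ee$ with $\lim_i\phi_{t,m}(f_i)<\theta+\ee$. If $t\geq1$, then $d_{t-1}=0$, and we choose $m_1<m_2<\dots$ with $\lim_i\phi_{t-1,m_j}(f_i)<\ee2^{-j}$. If $t=0$, put $m_j=j$. Apply Lemma \ref{select} with $\mu(j)=m^3+m_j^2$ and $\nu=m$. Choose the terms so late that
\[\phi_{t,m}(f_i)\leq\theta+\ee,\qquad\phi_{t-1,m_j}(f_i)\leq\ee2^{-j}\quad(j\leq i,\ t\geq1).\]
Since $d_t=\theta$, we can also arrange that there are vectors $x_i\geq0$ supported by $I_i$ with
\[\|x_i\|\leq1,\qquad f_i(x_i)\geq(1-\ee)\theta,\qquad\|x_i\|_{t+1,\max I_{i-1}}\leq\ee2^{-i},\]
the last for $i\geq2$. By (a), $\|\sum b_ix_i\|\leq(1+\ee)\|b\|_{\varrho,P}$. Hence
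\begin{equation}\label{duallower}
\Bigl\|\sum a_if_i\Bigr\|\geq\frac{1-\ee}{1+\ee}\,\theta\|a\|^*_{\varrho,P}.
\end{equation}

For the upper estimate fix $0\leq z\in c_{00}$ with $\|z\|\leq1$. Apply Lemma \ref{greedy} to $I_iz$, with $m^2$ members of $\cH_{t+1,m}$. We get $U_i\subset I_i$ in $\cH_{t+1,m^3}$ such that $u_i=z(U_i)$ and $y_i=(I_i\setminus U_i)z$ satisfy $m\|y_i\|_{t+1,m}\leq\ee u_i$. Thus
\begin{equation}\label{first}
f_i(U_iz)\leq u_i,\qquad f_i(y)\leq(\theta+\ee)\|y\|+2\ee u_i\quad\text{for }0\leq y\leq y_i.
\end{equation}
We have $u(G)\leq1$ whenever $P(G)$ is a union of $m$ members of $\cS_\varrho$. This follows from (d) if $t<k$, and $u=0$ if $t=k$. In particular $\|u\|_{\varrho,P}\leq1$. Lemma \ref{greedy}, now applied to $u$, gives such a set $G$ with $\|u-Gu\|_{\varrho,P}\leq\ee$. Therefore
\begin{equation}\label{higher}
\sum|a_i|u_i\leq\|a\|_\infty+\ee\|a\|^*_{\varrho,P}.
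\end{equation}

If $t=0$, then \eqref{first} gives $f_i(z)\leq u_i+\theta+3\ee$, and so
\begin{equation}\label{flat}
\Bigl\|\sum a_if_i\Bigr\|\leq\|a\|_\infty+(\theta+4\ee)\|a\|_{\ell_1}.
\end{equation}

Let $t\geq1$. Starting from $y_{i,0}=y_i$, use Lemma \ref{greedy} to remove disjoint sets $V_{i,j}\in\cH_{t,m_j^2}$ for $j=1,\dots,i$. With $v_{i,j}=z(V_{i,j})$, the successive remainders $y_{i,j}$ satisfy $m_j\|y_{i,j}\|_{t,m_j}\leq v_{i,j}$. By (c), $v_{i,j}\leq1$, and the sequence $(v_{i,j})_{i\geq j}$ has norm at most $2$ in $\|\cdot\|_{\varrho,P}$. The choice of $m_j$ gives
\[f_i(V_{i,j+1}z)\leq\ee2^{-j}(v_{i,j}+v_{i,j+1})\quad(1\leq j<i),\qquad f_i(y_{i,i})\leq\ee2^{-i}.\]
Estimate $f_i(U_iz)$ and $f_i(V_{i,1}z)$ by \eqref{first}, and add all the pieces. We obtain
\begin{equation}\label{pointwise}
f_i(z)\leq(1-\theta)u_i+\theta v_i+\ee w_i,
\end{equation}
where
\[v_i=z(U_i\cup V_{i,1}),\qquad w_i=2u_i+v_{i,1}+3\sum_{j\leq i}2^{-j}v_{i,j}+2^{-i}.\]
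Here $\|w\|_{\varrho,P}\leq11$. Since $U_i\cup V_{i,1}\in\cH_{t,\mu(1)}$, part (c) gives $v_i\leq1$, and $v(G\setminus\{\min G\})\leq1$ whenever $P(G)\in\cS_\varrho$. Now \eqref{higher} and \eqref{pointwise} yield
\begin{equation}\label{dualupper}
\Bigl\|\sum a_if_i\Bigr\|\leq(1-\theta)\|a\|_\infty+(2\theta+12\ee)\|a\|^*_{\varrho,P}.
\end{equation}
They also yield a sharper bound, needed in Section 5. If $H$ is a union of $R$ sets of the form $G\setminus\{\min G\}$ with $P(G)\in\cS_\varrho$, then
\begin{equation}\label{refined}
\Bigl\|\sum_{i\in H}f_i\Bigr\|\leq1+(\theta+12\ee)R.
\end{equation}

By \eqref{flat}, the inequality \eqref{dualupper} also holds for $t=0$. After replacing $\ee$ by a smaller number, \eqref{duallower} and \eqref{dualupper} prove Theorem \ref{main1}(2). The right side of \eqref{dualupper} is at most $(1+\theta+12\ee)\|a\|^*_{\varrho,P}$. So the remaining claims follow from \eqref{duallower} and Remark \ref{pairs}.
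\end{proof}

\section{Optimality of the constants}

We complete the proof of Theorem \ref{main2} and show that all values of the invariants occur. We use the standard diagonal argument for projections.

\begin{rem}\label{diagonal}
Let $(x_i)$ be normalized and supported by successive sets $I_i$, in any combinatorial space. Let $Qz=\sum g_i(z)x_i$ be a projection onto $[x_i]$, and put $h_i=I_ig_i$. Then $h_i(x_i)=1$ and $\|h_i\|\leq\|Q\|$. The operator $z\mapsto\sum h_i(z)x_i$ is bounded, since on $c_{00}$ it is the average of $M_\sigma QM_\sigma$ over all signs $\sigma$, where $M_\sigma=\sum\sigma_iI_i$. The same argument applies to projections onto block subspaces of the dual.
\end{rem}

\begin{proposition}\label{lower}
Every stable sequence in $X$ or $X^*$ of weight $\theta$ satisfies $\eq,\pr\geq1/\theta$.
\end{proposition}

\begin{proof}
Let the order be $\varrho=\varrho_t$. By Section 4 and Lemma \ref{test}, only Schreier bases of order $\varrho$ can occur in the definition of $\eq$. The upper domination constant is at least $1$, so it suffices to estimate the lower one.

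Suppose that a subsequence satisfies $\|a\|_{\varrho,J}\leq A\|\sum a_ix_i\|$. If $t=0$, then $\theta=1\leq A$. If $t\geq1$, pass to a further subsequence satisfying \eqref{level}. Testing with the vectors of Lemma \ref{test} gives $1\leq A\theta$.

Suppose next that $\|a\|^*_{\varrho,J}\leq A\|\sum a_if_i\|$. Pass to a further subsequence as in Proposition \ref{dual}, relabel $J$ accordingly, and take $P(i)\geq J(i)$. If $t=0$, then \eqref{flat} applied to long sums gives $1\leq A(\theta+4\ee)$. If $t\geq1$, take $(b_l)$ from Proposition \ref{facts}(iii) with $\zeta=\varrho$ and $M=J$. Write $\supp b_l=J(K_l)$, so that $P(K_l)\in\cS_\varrho$. Let $H$ be the union of the sets $K_l\setminus\{\min K_l\}$ over $R$ values of $l$ with $\|b_l\|_\infty\leq\ee$. Evaluating on the sum of these $b_l$ gives $\|1_H\|^*_{\varrho,J}\geq(1-\ee)R$. Letting $R\to\infty$ in \eqref{refined}, we get $1-\ee\leq A(\theta+12\ee)$. Thus $\eq\geq1/\theta$ in all cases.

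Now let $Q$ be a projection onto the span of a subsequence, in $X$ or in $X^*$. By Remark \ref{diagonal} there are normalized block sequences $(x_i)$ and $(f_i)$, one of them the given subsequence, such that $f_i(x_i)\geq1/\|Q\|$ and $Tz=\sum f_i(z)x_i$ is bounded. We may assume that both are stable, of orders $\varrho_t$ and $\varrho_{t'}$ respectively. It suffices to show that $t=t'$ and $1/\|Q\|\leq\min\{c_t,d_t\}$.

For each $m$ we have $\|x_i\|_{t+1,m}\to0$, so $f_i(x_i)\leq\phi_{t,m}(f_i)$ for large $i$. Hence $1/\|Q\|\leq d_t$, and in particular $t'\leq t$.

On a subsequence, the proof of Proposition \ref{dual} provides vectors $y_i$ supported by $\supp f_i$ such that $\inf f_i(y_i)>0$ and $(y_i)$ is dominated by a subsequence of the basis of $X_{\varrho_{t'}}$. Since $Ty_i=f_i(y_i)x_i$, the same domination holds for $(x_i)$. Proposition \ref{primal} and Lemma \ref{test} give $t\leq t'$.

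If $t=0$, then $c_t=1\geq1/\|Q\|$. If $t\geq1$, Lemma \ref{greedy} applied to $|x_i|$ gives $U\in\cH_{t,m^2}$ with $m\|x_i-Ux_i\|_{t,m}\leq\|Ux_i\|_{\ell_1}$. The right side is at most $1$ for large $i$, and then
\[f_i(x_i)\leq\|x_i\|_{t,m^2}+\phi_{t-1,m}(f_i).\]
Taking limits, $1/\|Q\|\leq c_t+d_{t-1}=c_t$.
\end{proof}

\begin{proposition}\label{sharp}
Let $0<\theta\leq1$. Among the stable sequences in $X_1$ of order $1$ and weight $\theta$, there is one with $\eq=1/\theta$, and there are ones with $\eq$ arbitrarily close to $1+1/\theta$.
\end{proposition}

\begin{proof}
Fix $L\in\nn$ and put $h=\sum_{j\leq L}1/j$. Choose increasing sequences of integers $(m_i)$ and $(l_i)$ such that, with $m_i'=m_i+L+l_i$,
\[m_i'\leq2m_i,\qquad m_i'<m_{i+1},\qquad m_i'/m_i\to1,\qquad m_i'/l_{i+1}\to0.\]
Define
\[x_i=\frac\theta h\sum_{j=1}^L\frac1je_{m_i+j}+\frac{1-\theta}{l_i}\sum_{j=1}^{l_i}e_{m_i+L+j}.\]
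This sequence is stable, of order $1$ and weight $\theta$.

If $L=1$, then
\[\theta\|a\|_{1,(m_i)}\leq\Bigl\|\sum a_ix_i\Bigr\|\leq\|a\|_{1,(m_i')}\leq\max_{i\in\supp a}\frac{m_i'}{m_i}\,\|a\|_{1,(m_i)}.\]
Passing to tails and using Proposition \ref{lower}, we get $\eq=1/\theta$.

For general $L$, let $\psi:[0,\infty)\to[0,\theta]$ be the concave function with $\psi(0)=0$, with slope $\theta/(hj)$ on $[j-1,j]$ for $j\leq L$, and constant after $L$. Then $\psi(Ku)\leq\psi(u)+h^{-1}\log K$ for $K\geq1$. Let $y$ be the average of $R$ distinct terms following $x_n$. For $\alpha\geq0$ we claim that, for large $n$,
\begin{align}
\|\alpha x_n+y\|&\leq\max\{\alpha+\psi(m_n'/R),\ \theta+1/R\}+o(1),\label{ex1}\\
\|x_n+y\|&\geq1+\psi(m_n'/2R),\label{ex2}
\end{align}
where $o(1)$ depends only on $n$ and tends to $0$.

A Schreier set with minimum at most $m_n'$ has at most $m_n'$ points. By concavity it collects at most $\psi(m_n'/R)+m_n'/l_{n+1}$ from $y$. Any other Schreier set misses $x_n$. It collects at most $1/R$ from the first term of $y$ that it meets, and at most $(\theta+m_{i-1}'/l_i)/R$ from each later term $x_i/R$. This proves \eqref{ex1}. For \eqref{ex2}, take $\supp x_n$ together with $m_n-L-l_n\geq m_n'/2$ further points. Distribute these as evenly as possible among the $R$ terms of $y$, using the largest of the first $L$ coordinates of each.

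Suppose that $A^{-1}\|\sum a_ie_{j_i}\|\leq\|\sum a_ix_i\|\leq B\|\sum a_ie_{j_i}\|$ in $X_1$, where $i$ runs through an infinite set and $(j_i)$ increases. Take a large $n$ in this set, and put $R_0=j_n-1$ and $\sigma=\psi(m_n'/R_0)$.

Apply \eqref{ex1} with $R=R_0$ and $\alpha=\theta-\sigma$. The corresponding combination of the $e_{j_i}$ has norm $1+\theta-\sigma$. Next apply \eqref{ex2} with $R=KR_0$, $K\in\nn$. The corresponding combination has norm $1+1/K$. Hence
\[A(\theta+o(1))\geq1+\theta-\sigma,\qquad B(1+1/K)\geq1+\sigma-h^{-1}\log(2K).\]
Since $(1+\theta-\sigma)(1+\sigma)\geq1+\theta$, letting $n\to\infty$ gives
\[\eq\geq\frac{1+\theta-2h^{-1}\log(2K)}{\theta(1+1/K)}.\]
It remains to take first $K$ and then $L$ large.
\end{proof}

Theorem \ref{main2} now follows from Propositions \ref{primal}, \ref{dual}, \ref{lower} and \ref{sharp}.

\begin{proposition}\label{realize}
Every list $1=c_0\geq\dots\geq c_k\geq0$ is the profile of a stable sequence in $X_\xi$. For every $t<k$ and $0<\theta\leq1$ there is a stable sequence in $X_\xi^*$ of order $\varrho_t$ and weight $\theta$.
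\end{proposition}

\begin{proof}
By Proposition \ref{facts}(iii), choose successive probability vectors $b_i^k<\dots<b_i^0<b_{i+1}^k$ with $\supp b_i^s\in\cS_{\iota_s}\cap\cS_\xi$ and $\lim_i\|b_i^s\|_{\cS_\beta}=0$ for $\beta<\iota_s$. The $b_i^k$ are unit vectors. Members of $\cS_\xi$ with bounded minimum lie in a single family $\cA_p[\cS_\beta]$ with $\beta<\xi$. So we can take $b_i^0$ so late that $b_i^0(F)\leq1/i$ for every $F\in\cS_\xi$ with $\min F\leq\max\supp b_i^1$.

With $c_{k+1}=0$, put $x_i=b_i^0+\sum_{s\geq1}(c_s-c_{s+1})b_i^s$. Then $\|x_i\|\to1$. In the formula for the $s$-th entry of the profile, the terms $b_i^{s'}$ with $s'\geq s$ contribute their whole mass and the others contribute nothing. So a stable subsequence of $(x_i/\|x_i\|)$ has profile $c$.

For the dual, put $A_i=\supp b_i^t$ and $f_i=\theta1_{A_i}+(1-\theta)e^*_{\max A_i}$. Then $\|f_i\|=1$. Testing on $b_i^t$ gives $d_t\geq\theta$, and the inequality $|f_i(z)|\leq\theta\|z\|+\|z\|_\infty$ gives $d_t\leq\theta$. If $t\geq1$, then $|f_i(z)|\leq\|z\|_{\cS_{\iota_t}}$ gives $d_{t-1}=0$.
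\end{proof}

\section{General regular families - the threshold and examples}

This section proves Theorem \ref{main3}. Below rank $\omega^2$ we renorm the space by a tame family. From rank $\omega^2$ on we encode the $\ell_2$ norm by densities in long intervals, a device used in \cite[Theorem 4.14]{BFJP}. The uncomplemented sequence is a weighted sum of the rows of an array, in the manner of \cite{KO}.

\begin{proof}[Proof of Theorem \ref{main3}(1)]
The conclusion is unaffected by passing to an equivalent combinatorial norm. If the rank is finite, the norm is equivalent to that of $c_0$, where the conclusion is clear.

Otherwise write $r(G)=\omega q(G)+n(G)$ with $q(G),n(G)<\omega$, and put
\[g(m)=m+\max\{n(G):G\in\cF,\ G\subset[1,m]\},\qquad\cF'=\{\varnothing\}\cup\{E\in\cF:|E|\leq g(\min E)\}.\]
The family $\cF'$ is regular. Its rank is $\omega$, because it contains sets of every size and each singleton has finite rank.

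Cut $F\in\cF$ just before each element at which $q$ drops. There are at most $q(\varnothing)+1$ parts. The part starting at $m$ has at most $1+n(F\cap[1,m])\leq g(m)$ elements, so it belongs to $\cF'$. Thus the norms of $X_\cF$ and $X_{\cF'}$ are equivalent. Apply Proposition \ref{schreiertame} and Theorem \ref{main2} to $\cF'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Partition $\nn$ into successive intervals $I_i$ whose lengths $n_i$ are divisible by $4^i$ and satisfy $\max I_{i-1}+i\leq2^{-i}n_i$, with $\max I_0=0$. Let $\mathcal B$ consist of the sets $B$ such that
\[\{i:B\cap I_i\neq\varnothing\}\in\cS_1\qquad\text{and}\qquad\sum_i\bigl(|B\cap I_i|/n_i\bigr)^2\leq1.\]
Let $\cF_0$ consist of all spreads of members of $\mathcal B$, and put $g(m)=n_i$ for $m\in I_i$. Each $F\in\cF_0$ is a union of at most $\min F$ successive sets $E$ with $|E|\leq g(\min E)$. Hence $\cF_0$ is regular and $\{m\}$ has rank at most $\omega m$. So $\cF_0$ has rank at most $\omega^2$.

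Take a compact, hereditary, spreading family of rank $\alpha$, for example a fine Schreier family \cite[Section 2]{BCF}. Let $\cF_1$ consist of its members $E$ with $|E\cap[1,\max I_i]|\leq i$ for all $i$. Appending a sufficiently large point preserves this condition, so by (R2) and induction $\cF_1$ still has rank $\alpha$. Therefore $\cF=\cF_0\cup\cF_1$ is regular of rank $\alpha$.

If $F$ is a spread of $B$, then $|F\cap I_i|\leq|B\cap I_i|+\max I_{i-1}$. Hence $(|F\cap I_i|/n_i)_i$ has $\ell_2$ norm at most $2$ for every $F\in\cF$. For $0\leq j\leq i$ let $z_i^j$ be the uniform probability vector on the first $4^{-j}n_i$ points of $I_i$. Then
\begin{equation}\label{rows}
\Bigl\|\sum_{i\geq j}a_iz_i^j\Bigr\|\leq2\cdot4^j\|a\|_{\ell_2}.
\end{equation}
Put $x_i=\sum_{j=1}^i2^{-j}z_i^j$ and $f_i=1_{I_i}$. Then $\|f_i\|=1$ and $\|x_i\|=1-2^{-i}$. Normalizing the $x_i$ does not affect the conclusions below.

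Let $G\in\cS_1$ with $|G|=16^l$, $l\geq1$. We claim that
\begin{equation}\label{growth}
8^l\leq\Bigl\|\sum_{i\in G}x_i\Bigr\|\leq5\cdot8^l,\qquad\frac{4^l}2\leq\Bigl\|\sum_{i\in G}f_i\Bigr\|\leq4^l.
\end{equation}
The first inequality holds because $\bigcup_{i\in G}\supp z_i^l\in\mathcal B$. For the second, use \eqref{rows} for $j\leq l$ and the triangle inequality for $j>l$. The third follows by evaluating on $\sum_{i\in G}z_i^0$. For the fourth, split each $I_i$ into $4^l$ equal parts. This partitions $\bigcup_{i\in G}I_i$ into $4^l$ members of $\mathcal B$.

In a Schreier basis or a dual Schreier basis, a sum of $n$ sufficiently late terms has norm $1$ or $n$. So \eqref{growth} rules out both equivalences.

Finally, suppose that a subsequence of $(x_i)$ is complemented. By Remark \ref{diagonal}, along this subsequence there are functionals $h_i$ supported by $I_i$, with $h_i(x_i)=1$ and $C=\sup\|h_i\|<\infty$, such that $Tz=\sum h_i(z)x_i$ is bounded. Choose $j_0$ with $2^{-j_0}C\leq1/2$. For each $i$, some $j\leq j_0$ satisfies $|h_i(z_i^j)|\geq1/2$, and one value of $j$ serves for infinitely many $i$. Since $Tz_i^j=h_i(z_i^j)x_i$, inequality \eqref{rows} shows that these $x_i$ are dominated by the basis of $\ell_2$. This contradicts the first inequality in \eqref{growth}.
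\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} D.~E. Alspach and S.~A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992), 1--44.

\bibitem{AMT} S.~A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157--193.

\bibitem{BFJP} P. Borodulin-Nadzieja, B. Farkas, S. Jachimek and A. Pelczar-Barwacz, \emph{The ZOO of combinatorial Banach spaces}, arXiv:2404.01733.

\bibitem{BCF} M. Brixey, R.~M. Causey and P. Frankart, \emph{Uniform subsequential estimates on weakly null sequences}, arXiv:1912.13443.

\bibitem{C} R.~M. Causey, \emph{Concerning the Szlenk index}, Studia Math. \textbf{236} (2017), 201--244.

\bibitem{CP} R.~M. Causey and A. Pelczar-Barwacz, \emph{Equivalence of block sequences in Schreier spaces and their duals}, arXiv preprint, 2023. Statement numbers refer to the preprint.

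\bibitem{CS} H.~V. Chu and Th. Schlumprecht, \emph{Higher order Tsirelson spaces and their modified versions are isomorphic}, arXiv:2401.16491.

\bibitem{GL} I. Gasparis and D.~H. Leung, \emph{On the complemented subspaces of the Schreier spaces}, Studia Math. \textbf{141} (2000), 273--300.

\bibitem{KS} J. Ketonen and R. Solovay, \emph{Rapidly growing Ramsey functions}, Ann. of Math. \textbf{113} (1981), 267--314.

\bibitem{KO} H. Knaust and E. Odell, \emph{On $c_0$ sequences in Banach spaces}, Israel J. Math. \textbf{67} (1989), 153--169.

\bibitem{S} J. Schreier, \emph{Ein Gegenbeispiel zur Theorie der schwachen Konvergenz}, Studia Math. \textbf{2} (1930), 58--62.

\end{thebibliography}

\end{document}
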